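# A short classification-free proof of the Khukhro–Shumyatsky theorem on Engel sinks of bounded rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khukhro and Shumyatsky proved that if every Engel sink of a finite group $G$ generates a subgroup of rank at most $r$, then the nilpotent residual of $G$ has rank bounded in terms of $r$. Their proof uses the classification of finite simple groups, the odd order theorem and theorems of Hall–Higman type. We give a short proof that uses none of these. Beyond elementary group theory, it needs only Zassenhaus' bound on the derived length of soluble linear groups. It yields the bound $O(r\log^2 r)$, which is optimal up to the logarithmic factor.

## 1. Introduction

All groups are finite. We write $g^x=x^{-1}gx$ and $[x,g]=x^{-1}g^{-1}xg$. The *rank* $\operatorname{rk}G$ is the least $r$ such that every subgroup of $G$ can be generated by $r$ elements. The *nilpotent residual* $\gamma_\infty(G)$ is the smallest normal subgroup with nilpotent quotient.

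An *Engel sink* of $g\in G$ is a set that, for each $x\in G$, contains all sufficiently long commutators $[\dots[[x,g],g],\dots,g]$. The smallest Engel sink, denoted $\mathcal E_G(g)$, is the set of periodic points of the map $x\mapsto[x,g]$. For an integer $r\ge1$, say that $G$ *satisfies* $(E_r)$ if
$$\operatorname{rk}\langle\mathcal E_G(g)\rangle\le r\qquad\text{for all }g\in G.$$

We use the following classical result [8, 15.1.3].

**Zassenhaus' theorem.** *There is a function $z$ such that every soluble linear group of degree at most $n$, over any field, has derived length at most $z(n)$.*

We shall prove the following.

**Theorem.** *If $G$ satisfies $(E_r)$, then*
$$\operatorname{rk}\gamma_\infty(G)\le r+z(2r)\,r\log_2(4r).$$
*In particular, $G$ has a normal subgroup of rank bounded in terms of $r$ with nilpotent quotient. Moreover, every perfect subgroup of $G$ has rank at most $r$.*

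By Newman [7] one can take $z(n)=O(\log n)$, so the bound is $O(r\log^2r)$. No bound below $r$ is possible: the extension of an elementary abelian group of order $3^r$ by inversion satisfies $(E_r)$, and its nilpotent residual has rank $r$.

### Previous work

The existence of a bound is the main theorem of Khukhro and Shumyatsky [4], where no explicit bound is stated. Theirs is the only earlier proof I know of.

For soluble groups they use Zassenhaus' theorem, Kovács' theorem on the ranks of Sylow subgroups, the Gorchakov–Merzlyakov–Hall lemma, and the $p$-length theorems of Hall–Higman, Berger–Gross and Bryukhanova. For general groups they analyse the alternating groups and the groups of Lie type. They also use the Feit–Thompson theorem and several consequences of the classification: the Guralnick–Lucchini theorem, generation theorems of Guralnick and of King, and bounds on Schur multipliers and outer automorphism groups.

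Later, Guralnick and Tracey [3, Theorem 1.4] proved that if $\alpha$ is an automorphism of $G$ with $[G,\alpha]=G$, then the Engel sink of $\alpha$ generates $G$. They derived this from a generalisation of a theorem of Flavell, which itself extends Wielandt's zipper lemma. Their result is applied in [5], together with the classification, to sinks of bounded cardinality.

### What is new

1. **The insoluble part is controlled by one element.** A perfect group is the normal closure of one element, and is therefore generated by one Engel sink. This replaces the entire analysis of simple groups and their extensions in [4]. It rests on the Guralnick–Tracey theorem, of which we give a short direct proof (Proposition 1).
2. **The soluble part needs only abelian coprime actions.** For these it suffices to know that a nontrivial linear character is nontrivial on at least half of the group. This replaces the $p$-length theorems and the auxiliary theorems on ranks.
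3. **The bounds are explicit.** The bound for perfect groups is exact, and the general bound is nearly linear.

No result of [3] or [4] is assumed.

### Elementary facts

Rank does not increase on passing to subgroups or quotients, and $\operatorname{rk}G\le\operatorname{rk}N+\operatorname{rk}(G/N)$ for $N\trianglelefteq G$. So a product of $k$ normal subgroups of rank at most $r$ has rank at most $kr$. The rank of a nilpotent group is the largest rank of its Sylow subgroups. If a $p'$-group $A$ acts on a $p$-group $P$, then $[P,A]$ is normal in $P$ and $[[P,A],A]=[P,A]$.

For all large $n$, the set $\mathcal E_G(g)$ is the image of the $n$th iterate of $x\mapsto[x,g]$. This has two consequences:

* if $g\in H\le G$, then $\mathcal E_H(g)\subseteq\mathcal E_G(g)$;
* a surjective homomorphism $G\to\bar G$ maps $\mathcal E_G(g)$ onto $\mathcal E_{\bar G}(\bar g)$.

In particular, $(E_r)$ passes to subgroups and quotients.

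## 2. Groups normally generated by one element

Put $K_G(g)=\langle g,\mathcal E_G(g)\rangle$. These subgroups have the same two properties as the sinks. In particular, $K_G(g)^x=K_G(g^x)$. Thus $C_G(g)$ normalises $K_G(g)$, and $K_G(g)C_G(g)$ is a subgroup.

The next proposition is an equivalent form of the Guralnick–Tracey theorem. In its proof, Step 1 is modelled on Wielandt's argument that minimal normal subgroups normalise subnormal subgroups. Step 2 follows the idea of [3]. Steps 3 and 4 adapt an idea from Bartels' work on subnormal closures [2].

**Proposition 1.** *If $G=\langle g^G\rangle$, then $G=K_G(g)$ and $G'=\langle\mathcal E_G(g)\rangle$.*

*Proof.* The first assertion implies the second. Indeed, $\langle\mathcal E_G(g)\rangle$ lies in $G'$ and is normalised by $g$, so it is normal in $K_G(g)$ with cyclic quotient.

Let $G$ be a counterexample of least order to the first assertion, and put $K=K_G(g)<G$. Note that $g\ne1$.

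**Step 1.** *If $H$ is any group with $|H|<|G|$ and $y\in H$, then every minimal normal subgroup $N$ of $H$ lies in $K_H(y)C_H(y)$.*

We use induction on $|H|$. Let $H_0=\langle y^H\rangle$. If $H_0=H$, then $K_H(y)=H$ by the minimality of $G$. If $N\not\le H_0$, then $[N,H_0]\le N\cap H_0=1$, so $N\le C_H(y)$.

In the remaining case $N\le H_0<H$. Then $N$ is generated by minimal normal subgroups of $H_0$, namely the $H$-conjugates of any one contained in $N$. By induction each of these lies in $K_{H_0}(y)C_{H_0}(y)\le K_H(y)C_H(y)$.

**Step 2.** *The element $g$ lies in two distinct maximal subgroups of $G$.*

Let $L$ be a maximal subgroup containing $K$. Since $g\in L$, the subgroup $L$ is not normal, so $N_G(L)=L$. Start outside $L$ and iterate $x\mapsto[x,g]$. We eventually reach $\mathcal E_G(g)\subseteq L$, so there is $u\notin L$ with $[u,g]=(g^u)^{-1}g\in L$. Then $g^u\in L$, so $g$ lies in both $L$ and $L^{u^{-1}}\ne L$. This proves Step 2.

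Now choose a subgroup $D$ of largest order that contains $g$ and lies in two distinct maximal subgroups, say $L_1$ and $L_2$. For $i=1,2$ we have $D<L_i$, so we can choose $H_i\le L_i$ containing $D$ as a maximal subgroup. By the choice of $D$, the only maximal subgroup of $G$ containing $H_i$ is $L_i$. Hence
$$\langle H_1,H_2\rangle=G.$$

**Step 3.** *The set $X=\{kx: k\in K,\ x\in G,\ g^x\in D\}$ is all of $G$.*

Since $1\in X$, it suffices to show that $XH\subseteq X$ for $H\in\{H_1,H_2\}$. Let $k\in K$, let $y=g^x\in D$, and let $h\in H$.

Let $R$ be the largest normal subgroup of $H$ contained in $D$, and use bars for images in $H/R$. A minimal normal subgroup $\bar N$ of $\bar H$ is not contained in the maximal subgroup $\bar D$. By Step 1,
$$\bar H=\bar N\bar D=K_{\bar H}(\bar y)\,C_{\bar H}(\bar y)\,\bar D .$$
Since $R\le D$, we can therefore write $h=scd$ with
$$s\in K_H(y)\le K^x,\qquad y^c\in yR\subseteq D,\qquad d\in D.$$
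Then $xsx^{-1}\in K$ and $g^{xcd}=y^{cd}\in D$. Hence $kxh=(k\cdot xsx^{-1})(xcd)\in X$.

**Step 4.** *The contradiction.*

Let $N$ be a minimal normal subgroup of $D$. By Step 3, every conjugate of $K$ has the form $K^x=K_G(y)$ with $y=g^x\in D$. By Step 1, $N$ lies in $K_D(y)C_D(y)$, which normalises $K_G(y)$. Thus $N$ normalises every conjugate of $K$, so the normal subgroup
$$W=\bigcap_{x\in G}N_G(K^x)$$
of $G$ is nontrivial. The minimality of $G$, applied to $G/W$, gives $G=KW$. Hence $K$ is normal in $G$. Since $g\in K$, this forces $K=G$, a contradiction. ∎

The next lemma is well known; compare [6].

**Lemma 2.** *A perfect group $G$ is the normal closure of one element.*

*Proof.* Assume $G\neq1$ and let $N$ be a minimal normal subgroup. By induction $G=HN$, where $H=\langle g^G\rangle$ for some $g$. If $N\le H$, we are done.

Otherwise $G=H\times N$. Then $N\cong G/H$ is perfect, and we can choose $n\in N\setminus Z(N)$. The normal closure of $gn$ contains $[N,gn]=[N,n]$, a nontrivial subgroup of $N$. It therefore contains $N$, hence also $g$, and so equals $G$. ∎

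**Corollary 3.** *Let $G$ satisfy $(E_r)$.*

(a) *Every perfect subgroup of $G$ has rank at most $r$.*

(b) *If a $p'$-element $a\in G$ normalises a $p$-subgroup $P$, then $\operatorname{rk}[P,a]\le r$.*

*Proof.* By Proposition 1, $\operatorname{rk}H'\le r$ whenever $H\le G$ and $H=\langle h^H\rangle$ for some $h\in H$. Part (a) now follows from Lemma 2.

For (b), put $Q=[P,a]$ and $H=Q\langle a\rangle$. Since $Q=[Q,a]$, we have $H=\langle a^H\rangle$ and $Q\le H'$. ∎

## 3. Soluble groups

**Lemma 4.** *Let an abelian $p'$-group $A$ act linearly on a finite-dimensional $\mathbb F_p$-space $V$. Suppose that $V=[V,A]$ and that $\dim[V,a]\le r$ for all $a\in A$. Then $\dim V\le2r$, and*
$$V=[V,a_1]+\dots+[V,a_k]$$
*for some $a_1,\dots,a_k\in A$ with $k\le\log_2(4r)$.*

*Proof.* We may extend scalars to the algebraic closure of $\mathbb F_p$. Then $V$ is a direct sum of $n=\dim V$ lines on which $A$ acts by characters $\lambda_1,\dots,\lambda_n$. These are all nontrivial because $V=[V,A]$. The subspace $[V,a]$ is the sum of the lines with $\lambda_i(a)\ne1$.

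Each $\ker\lambda_i$ contains at most half of the elements of $A$. By averaging over $A$, given any collection of these lines, some $[V,a]$ contains at least half of them.

Applying this to all the lines gives $n\le2r$. Applying it repeatedly to the lines not yet covered leaves at most $2r/2^k$ lines after $k$ steps. For $k=\lfloor\log_2(4r)\rfloor$ this is less than $1$. ∎

The first conclusion of Lemma 4 bounds the dimensions of chief factors. Passing from such a bound to a nilpotent term of the derived series is a standard use of Zassenhaus' theorem; see, for example, [1, §3].

**Lemma 5.** *If $G$ is soluble and satisfies $(E_r)$, then the term $G^{(z(2r))}$ of its derived series is nilpotent.*

*Proof.* Let $V$ be a chief factor of $G$, regarded as an $\mathbb F_p$-space. We claim that $\dim V\le2r$. Passing to a quotient, we may assume that $V$ is a minimal normal subgroup. If $V$ is central, then $\dim V=1$.

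Otherwise let $A$ be a minimal normal subgroup of $G/C_G(V)$. It is an abelian $q$-group for some prime $q$. The subspace $[V,A]$ is nonzero and $G$-invariant, so $[V,A]=V$. This forces $q\ne p$. Every element of $A$ lifts to a $p'$-element of $G$, so Corollary 3(b) and Lemma 4 prove the claim.

By Zassenhaus' theorem, $G^{(z(2r))}$ centralises every chief factor of $G$. Intersecting it with a chief series of $G$ therefore gives a central series for it. ∎

The second conclusion of Lemma 4 lets us write a nilpotent residual as a short product of commutator subgroups, a device also used in [4].

**Lemma 6.** *If $G$ satisfies $(E_r)$ and $G'$ is nilpotent, then $\operatorname{rk}\gamma_\infty(G)\le r\log_2(4r)$.*

*Proof.* The group $N=\gamma_\infty(G)\le G'$ is nilpotent, so it suffices to bound the rank of its Sylow $p$-subgroup for each $p$. Factoring out the Hall $p'$-subgroup of $G'$, we may assume that $G'$ is a $p$-group. Then $G$ has a normal Sylow $p$-subgroup $S$ with an abelian complement $A$.

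A quotient of $G$ is nilpotent exactly when the images of $S$ and $A$ commute. Hence $N=[S,A]$, and so $N=[N,A]$.

By Corollary 3(b), $\operatorname{rk}[N,a]\le r$ for every $a\in A$. Thus Lemma 4 applies to the Frattini quotient $V=N/\Phi(N)$. It gives $a_1,\dots,a_k\in A$, with $k\le\log_2(4r)$, such that the subgroups $[N,a_i]$ generate $N$ modulo $\Phi(N)$. Therefore
$$N=[N,a_1]\cdots[N,a_k].$$
Each factor is normal in $N$ and has rank at most $r$, so $\operatorname{rk}N\le kr$. ∎

## 4. Proof of the Theorem

The assertion about perfect subgroups is Corollary 3(a). In particular, the last term $T$ of the derived series of $G$ has rank at most $r$. The group $H=G/T$ is soluble and satisfies $(E_r)$, and $\gamma_\infty(H)=\gamma_\infty(G)/T$.

Put $\ell=z(2r)$ and $N_i=\gamma_\infty(H^{(i)})$. By Lemma 5 we have a normal series
$$\gamma_\infty(H)=N_0\ge N_1\ge\dots\ge N_\ell=1 .$$
The group $H^{(i)}/N_{i+1}$ satisfies $(E_r)$. Its derived subgroup $H^{(i+1)}/N_{i+1}$ is nilpotent, and its nilpotent residual is $N_i/N_{i+1}$. By Lemma 6, $\operatorname{rk}(N_i/N_{i+1})\le r\log_2(4r)$. Hence
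$$\operatorname{rk}\gamma_\infty(G)\le\operatorname{rk}T+\sum_{i=0}^{\ell-1}\operatorname{rk}(N_i/N_{i+1})\le r+z(2r)\,r\log_2(4r).\qquad∎$$
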